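# Infinitely many rigid interfaces in the Falicov–Kimball model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta, Messager and Nachtergaele proved that the 100 and 111 interfaces of the three-dimensional Falicov–Kimball model are rigid at strong coupling and low temperature. They predicted the same for 112, and infinitely many interface transitions. We prove that in every dimension $d\ge3$ and at every fixed large coupling $U$, each orientation $(k,\dots,k,k+1)$ is rigid at low temperature. We also prove rigidity for every rational orientation in an open cone, with $U$ depending on the orientation. The corresponding statement for $(1,8,0)$ is false.

## 1. Results

Let $d\ge3$, let $|x|$ be the $\ell^1$ norm on $\mathbb Z^d$, and put $\lambda(x)=x_1+\dots+x_d$. The half-filled Falicov–Kimball model has Hamiltonian
$$-\sum_{|x-y|=1}c_x^\dagger c_y+2U\sum_xW_xc_x^\dagger c_x-U\sum_x(W_x+c_x^\dagger c_x),\qquad W_x\in\{0,1\}.$$
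Tracing out the electrons gives an interaction, written out in §2, for the spins $s_x=(-1)^{\lambda(x)}(2W_x-1)$. As in [DMN], we study Gibbs states of these spins.

An *orientation* is a primitive vector $N\in\mathbb Z^d$. By symmetry we take all $N_i\ge0$. The flat interface $s^N$ equals $+$ where $N\cdot x\ge0$ and $-$ elsewhere. Let $n_N$ be the least $n$ such that the semigroup $\{v\in\mathbb Z^d:N\cdot v\ge0\}$ is generated by its elements of length at most $n$. For the orientations 100, 110, 111, 112 it equals $1,2,2,3$.

**Definition.** $N$ is *rigid above $U_0$* if there are $C_N,c_N>0$ such that, whenever $U\ge U_0$ and $\beta\ge C_NU^{2n_N-1}$, some Gibbs state $\mu$ satisfies
$$\mu(s_x\ne s^N_x)\le \exp\big(-c_N\beta/U^{2n_N-1}\big)\qquad\text{for all }x.$$
Our states are thermodynamic limits with boundary condition $s^N$.

**Previous results.** The main theorems of [DMN] say that 100 and 111 are rigid in this sense for $d=3$. I know of no later rigidity result for another orientation of this model. The general quantum theory of Borgs, Chayes and Fröhlich [BCF] treats coordinate directions. Adhikari, Gheissari and Peled [AGP] prove rigidity of sloped height functions, but require two directions of zero slope, which excludes tilted surfaces in $\mathbb Z^3$. For the low-temperature three-dimensional Ising model, Laslier and Lubetzky [LL] show that interfaces with two positive slopes are rough, with a Gaussian free field limit.

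**Theorem 1.** There is $U_0$, depending only on $d$, such that $N=(k,\dots,k,k+1)$ is rigid above $U_0$ for every $k\ge1$. Here $n_N=2k+1$.

**Theorem 2.** There is $\varepsilon_d>0$ such that $N$ is rigid above some $U_0(N)$ in each of these cases:

* (a) $n_N\le6$;
* (b) $\max_iN_i\le(1+\varepsilon_d)\min_iN_i$.

**Proposition 3.** For $d=3$, the orientation $(1,8,0)$ is not rigid above any $U_0$.

Theorem 2(a) contains both theorems of [DMN], with the same temperature scales. It also covers, for instance, every $(1,p,q)$ with $p,q\le5$. Theorem 1 with $k=1$ proves the prediction about 112, for $\beta\ge CU^5$. For general $k$ it proves the low-temperature part of the prediction of infinitely many interface transitions. I do not prove roughness at higher temperatures, and I do not compute $\varepsilon_d$.

**Method.** We bound the energy below by counting failures of monotonicity of the spins. This is suggested by the Birkhoff property in Aubry–Mather theory (see [CL]) and by Lemberger's order-by-order analysis in one dimension [L]. The main work is to determine the signs of the resulting coefficients at all orders (§3) and to make the estimate uniform in $k$ (§4). Section 5 passes to positive temperature.

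In §§2–4, constants $C,c$ without subscript depend only on $d$.

## 2. Loops and inversions

Let $T$ be the adjacency matrix, and put
$$V_x=U(-1)^{\lambda(x)}s_x,\qquad h=-T+V,\qquad g_x=(i\omega-V_x)^{-1},\qquad r=\sqrt{\omega^2+U^2}.$$
In a finite box the trace over the electrons is a constant times $\det\cosh(\beta h/2)$ [KL]. By the product formula for $\cosh$, this is a constant times $\prod_\omega|\det(1+gT)|$, with $\omega\in(2\mathbb Z+1)\pi/\beta$. For $U>2d$, expanding the logarithm gives the standard loop form of the spin Hamiltonian:
$$H=\sum_\gamma f^\beta_\gamma,\qquad f_\gamma^\beta(s)=\frac1{2n\beta}\sum_\omega\prod_{x\in\gamma}g_x .$$
A *loop* $\gamma$ is a rooted closed nearest-neighbour walk, $|\gamma|=2n$ is its length, and sites are counted with multiplicity.

Let $f_\gamma$ be the same expression with $\beta^{-1}\sum_\omega$ replaced by $\int d\omega/2\pi$. Since $|g_x|=1/r$, comparing the sum with the integral gives
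$$|f_\gamma|,\ |f^\beta_\gamma|\le U^{1-2n},\qquad |f^\beta_\gamma-f_\gamma|\le2U^{-2n}/\beta. \tag{1}$$
The substitution $\omega\to-\omega$ shows that these weights are real and even in $s$. They are therefore translation covariant.

From now on $s$ differs from $s^N$ at finitely many sites. Put
$$E_n(s)=\sum_{|\gamma|=2n}\big(f_\gamma(s)-f_\gamma(s^N)\big),\qquad E=\sum_nE_n .$$

### Inversions

Order $\mathbb Z^d$ lexicographically by $(N\cdot x,\lambda(x),x_1,\dots,x_d)$, and write $\prec$ for this translation-invariant order. An *inversion* is a pair $x\prec y$ with $s_x=+$ and $s_y=-$. Define
$$D_v(s)=\sum_x\big(\mathbf 1[s_x>s_{x+v}]-\mathbf 1[s^N_x>s^N_{x+v}]\big). \tag{2}$$
Telescoping gives $D_v=D_{-v}$. If $N\cdot v\ge0$, the second indicator vanishes. Hence every $D_v$ is nonnegative, and $D_{v+v'}\le D_v+D_{v'}$ when $N\cdot v,\,N\cdot v'\ge0$.

Let $\mathcal D_n=\sum_{v\succ0,\,|v|=n}D_v$, the number of inversions of length $n$. Fix a basis $t_1,\dots,t_d$ of $\mathbb Z^d$ with $N\cdot t_i=0$ for $i<d$ and $N\cdot t_d=1$. Put $D=\sum_iD_{t_i}$. Subadditivity gives
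$$D_v\le C_N|v|D,\qquad D\le C_N\sum_{n\le n_N}\mathcal D_n .$$

The following reduction is proved in §5.

**Proposition 4.** There is $U_*(d)$ with the following property. If $U_0\ge U_*(d)$ and
$$E(s)\ge c_NU^{1-2n_N}D(s)\qquad\text{for all } s \text{ and all } U\ge U_0, \tag{P}$$
then $N$ is rigid above $U_0$.

### Affine interpolation

Let $F$ be an even function of the spins on a totally ordered set of $m$ sites. There is a unique affine function $\ell$ agreeing with $F$ on the $m+1$ nondecreasing configurations. Its linear coefficients sum to zero, because $F$ takes the same value on the two constant configurations. Consequently $\ell(s)-\ell(s^N)$ sums to zero over all lattice translates.

For any even, translation-covariant loop weights $F_\gamma$, this gives
$$\sum_{|\gamma|=2n}\big(F_\gamma(s)-F_\gamma(s^N)\big)=\sum_{|\gamma|=2n}(F_\gamma-\ell_\gamma)(s). \tag{3}$$
Only loops containing an inversion contribute on the right. So the absolute value of (3) is at most
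$$C^n\sup|F|\sum_{m\le n}\mathcal D_m\ \le\ C_NC^n\sup|F|\;D. \tag{4}$$

Call $v\succ0$ *tight* if no site $z$ on a shortest lattice path from $0$ to $v$ satisfies $0\prec z\prec v$. For tight $v$ with $|v|=n$, choose uniformly one of the $M_v$ shortest paths $0=z_0,\dots,z_n=v$. For $0<j<n$, put $s_j=-1$ if $z_j\prec0$ and $s_j=+1$ if $z_j\succ v$. Define
$$q(\varphi)=\mathbb E\prod_{j=1}^{n-1}s_je^{i(-1)^js_j\varphi},\qquad
\kappa_v=(-1)^{n+1}\frac{2M_v^2}{\pi}\int_{-\pi/2}^{\pi/2}\cos^{2n}\!\varphi\ \operatorname{Re}\big[q(\varphi)^2\big]\,d\varphi .$$

**Lemma 5.** We have
$$U^{2n-1}E_n=\sum_{v\text{ tight},\,|v|=n}\kappa_vD_v+O\Big(C^n\sum_{m<n}\mathcal D_m\Big).$$

*Proof.* Use (3). Loops containing an inversion shorter than $n$ go into the error term.

On any other loop, each inversion consists of two sites at distance $n$. These are visited once each, at opposite times, so distinct inversions are disjoint. But two inversions $(x,y)$ and $(x',y')$ force $(x,y')$ or $(x',y)$ to be an inversion. Hence a contributing loop has exactly one inversion $(x,y)$. Each of its other sites either precedes $x$ and is $-$, or follows $y$ and is $+$.

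The other three values of $(s_x,s_y)$ give nondecreasing configurations. Thus $f_\gamma-\ell_\gamma$ equals
$$\Delta_{xy}f_\gamma:=f_\gamma(+,-)+f_\gamma(-,+)-f_\gamma(+,+)-f_\gamma(-,-).$$

If $v=y-x$ is not tight, then $D_v\le D_z+D_{v-z}$ for two shorter vectors, and these terms go into the error. If $v$ is tight, we may sum this second difference over all loops of length $2n$ through $x$ and $y$, at the cost of the same error.

Such a loop is a pair of shortest paths together with one of $2n$ roots. Also $g_x(+)-g_x(-)=-(-1)^{\lambda(x)}2U/r^2$. The sum is therefore
$$(-1)^{n+1}\int\frac{d\omega}{2\pi}\,\frac{4U^2}{r^4}\Big(\sum_{\text{paths}}\ \prod_{z\text{ interior}}g_z\Big)^2 .$$
Substitute $\omega=U\tan\varphi$, so that $g_z=-\epsilon e^{i\epsilon\varphi}/r$ with $\epsilon=V_z/U$. The result is $\kappa_vU^{1-2n}$. ∎

Suppose that $\kappa_v>0$ for every tight $v$ with $|v|\le m$. For large $U$, each error in Lemma 5 is absorbed by lower orders, so
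$$\sum_{n\le m}E_n\ge c(d,m)\sum_{n\le m}U^{1-2n}\mathcal D_n\qquad\text{for }U\ge U(d,m). \tag{5}$$
These constants do not depend on $N$, since a finite ball has only finitely many orderings. If $m=n_N$, then (5) and the tail bound (4) give (P) for some $U_0(N)$.

## 3. The signs of the coefficients

**Lemma 6.** Let $v$ be tight with $|v|=n$. Then $\kappa_v>0$ in each of these cases:

* (a) $n$ is even;
* (b) $n\in\{1,3,5\}$;
* (c) every $z$ with $|z|\le n$ and $\lambda(z)>0$ satisfies $z\succ0$;
* (d) $\max N_i\le2\min N_i$ and $n\ge n_0(d)$.

**Proof of (a).** The reflection $z\mapsto v-z$ permutes the paths and sends $s_j$ to $-s_{n-j}$. For even $n$ this gives $q=-\bar q$, so $q^2=-|q|^2$. Paths contributing the same frequency to $q$ have the same sign $\prod s_j$. Hence $q\not\equiv0$ and $\kappa_v>0$. ∎

From now on $n$ is odd. Put $m=\frac12\sum_{j=1}^{n-1}(-1)^js_j$. This integer has the parity of the number of negative $s_j$. Thus $q(\varphi)=\mathbb E(-1)^me^{2im\varphi}$. Writing $p_a=\mathbb P(m=a)$, we find that $\kappa_v$ is a positive multiple of
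$$\sum_{a,b}(-1)^{a+b}p_ap_b\binom{2n}{n+a+b}. \tag{6}$$

We use the cyclic-shift argument of Sparre Andersen and Spitzer. Rotate the steps of a path so that it starts after step $j$. By tightness, the number of negative sites becomes the number of $z_0,\dots,z_{n-1}$ that precede $z_j$. The number of negative sites is therefore uniform on $\{0,\dots,n-1\}$, and
$$q(0)=1/n. \tag{7}$$

**Proof of (b).** The case $n=1$ is immediate. For $n=3$, (7) gives $p_0=2/3$, so (6) is at least $20p_0^2-30p_0(1-p_0)>0$.

For $n=5$, (7) gives $p_1+p_{-1}=2/5$. The values $m=2$ and $m=-2$ come from the two alternating sign patterns. These require respectively three and two steps $\prec0$, so only one can occur. The two cases are treated identically; assume $p_{-2}=0$.

In a path with $m=2$, interchanging steps $j$ and $j+1$ flips $s_j$ and no other sign. The four choices of $j$ give $p_1\ge4p_2$. Substituting $p_0=3/5-p_2$, expression (6) becomes
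$$9.12+9.6p_2+22p_2^2+p_{-1}(264p_1-420p_2)-90p_1p_2\ \ge\ 9.12-3.6>0 .\qquad∎$$

**Proof of (c).** We may assume $n=2k+1\ge7$. The hypothesis and tightness force $\lambda(v)=1$, and $s_j=+$ exactly when $\lambda(z_j)\ge1$. The sequence $\lambda(z_j)$ is a uniformly chosen $\pm1$ walk from $0$ to $1$. If it crosses the edge $\{0,1\}$ exactly $2p+1$ times, then $m=-p$.

So $q$ is a positive multiple of $Q_k=\sum_{\rm walks}\zeta^p$, where $\zeta=-e^{-2i\varphi}$. Let $\mathcal C(w)=\sum_j\mathrm{Cat}_jw^j=1+w\mathcal C(w)^2$ be the Catalan series, and put $y=(1+\zeta)^2/\zeta=4\sin^2\varphi$. Cutting the walk at its crossings gives
$$\mathcal Q(w):=\sum_kQ_kw^k=\frac{\mathcal C^2}{1-\zeta w\mathcal C^2}=\frac{1-(\mathcal C-1)/\zeta}{1-yw}. \tag{8}$$
Hence $Q_k=y^k-P(y)/\zeta$, where $P(y)=\sum_{j<k}\mathrm{Cat}_{k-j}\,y^j$, and
$$\operatorname{Re}Q_k^2=y^{2k}+y^k(2-y)P+(1-2y+y^2/2)P^2 .$$

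Let $\mu_j$ be the mean of $y^j$ under the probability density proportional to $\cos^{2n}\varphi$. Then
$$\mu_{j+1}/\mu_j=(4j+2)/(n+j+1),$$
which is at most $2$ for $j\le n$. So the first two terms of $\operatorname{Re}Q_k^2$ have nonnegative mean.

For the third term, note that $1-2y+y^2/2\ge-1$. Since $\mathrm{Cat}_{j+1}\ge2\,\mathrm{Cat}_j$ for $j\ge1$, the coefficient of $y^j$ in $P^2/\mathrm{Cat}_k^2$ is at most $(j+1)2^{-j}$. The degree of $P^2$ is $n-3$, and the numbers $b_j=(j+1)2^{-j}\mu_j$ decrease in that range. The mean of the third term, divided by $\mathrm{Cat}_k^2$, is therefore at least
$$1-2\mu_1+\tfrac12\mu_2-b_1-b_2-(n-5)b_3=\frac{(n-5)\big[(n+2)(n+3)-60\big]-3(n+3)}{(n+1)(n+2)(n+3)} .$$
This is positive for $n\ge7$. ∎

**Proof of (d).** We show that, uniformly in $N$ and $v$,
$$q(\varphi)=(1+o(1))/n\qquad\text{for }|\varphi|\le n^{-2/5}. \tag{9}$$
This suffices, because elsewhere $|q|\le1$ and $\cos^{2n}\varphi\le e^{-n^{1/5}}$.

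*Comparison with a random walk.* Perturb $N/\min N_i$ to a real vector $N'$, with entries in $[0.9,2.1]$, such that $N'\cdot z>0$ for all $z\succ0$ with $|z|\le n$. Some step $e$ of the path is $\succ0$, so $e\succ v$ by tightness. Hence $0<N'\cdot v<2.1$.

Put $h_j=N'\cdot z_j-(j/n)N'\cdot v$. By tightness, $s_j=\operatorname{sign}h_j$. Also $h_0=h_n=0$, and for $n\ge7$ all increments have modulus in $[1/2,3]$.

Let $\tilde{\mathbb P}$ choose the steps independently, using direction $i$ with probability $|v_i|/n$. Under $\tilde{\mathbb P}$ the walk $h_j$ is centred; we count $0$ as positive. The law $\mathbb P$ is $\tilde{\mathbb P}$ conditioned on ending at $v$. Stirling's formula gives two comparisons:

* $\mathbb P\le Cn^{d}\,\tilde{\mathbb P}$ on all events;
* $\mathbb P\le C\,\tilde{\mathbb P}$ on events depending only on the first and last $\lfloor n/3\rfloor$ steps.

Indeed, the conditioning event has probability at least $c\sqrt n\prod_i(1+|v_i|)^{-1/2}$. Any prescribed sum of the middle steps has probability at most a constant times this quantity.

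*Few sign changes.* Let $K$ be the number of sign changes, and put $L=(\log n)^2$. By optional stopping, the independent walk started in $[-3,3]$ keeps its sign for $t$ steps with probability at most $C/\sqrt t$. If there are at most $L$ sign changes in the first third, one of the first $L+1$ runs has length at least $cn/L$. This has probability at most $CL^{3/2}n^{-1/2}$. The same holds independently for the reversed last third. Thus
$$\mathbb P(K\le L)\le CL^3/n .$$

*Many sign changes.* Group the steps into blocks $(2j+1,2j+2)$. Call a block *free* if interchanging its steps flips $s_{2j+1}$.

There are increments $a>0$ and $-b<0$, each of $\tilde{\mathbb P}$-probability at least $c$. From any point of $[-a,b)$, one of them keeps the walk in that interval. So after any sign change, a prescribed bounded sequence of these increments reaches $[-a,b)$ at an even time. A following block $(a,-b)$ is then free.

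Start such a trial at every $C$-th sign change, so that trials do not overlap. The event that $K>L$ and at most two blocks are free has $\tilde{\mathbb P}$-probability at most $Ce^{-cL}$. Its $\mathbb P$-probability is therefore $o(1/n)$.

*Conclusion.* Condition on the unordered content of each block. The orders within the blocks are then independent and uniform, and each free block contributes a factor $-i\sin\varphi$ to $q$. Paths with at least three free blocks thus contribute at most $|\varphi|^3$ in absolute value. Since $|m|\le K+1$,
$$|q(\varphi)-q(0)|\le|\varphi|^3+CL^4|\varphi|/n+o(1/n).$$
Together with (7), this proves (9). ∎

**Proof of Theorem 2.** In case (a), use Lemma 6(a,b). In case (b), take $\varepsilon_d=1/(2n_0)$. Then Lemma 6(c) applies for $n\le n_0$, and Lemma 6(d) applies for $n\geq n_0$. In both cases (P) follows from (5), and Proposition 4 finishes the proof. ∎

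**Proof of Proposition 3.** The vector $v=(8,-1,0)$ is tight, with $p_0=5/9$ and $p_{-1}=4/9$. By (6), $\kappa_v$ has the sign of
$$25\tbinom{18}{9}-40\tbinom{18}{10}+16\tbinom{18}{11}=-25636 .$$
Flip the $L$ spins of $s^N$ at $(0,0,z)$, $0\le z<L$. Then $D_{\pm v}=L$, and all other $D_u$ with $|u|\le9$ are $O(1)$. Lemma 5 and (4) give
$$E=LU^{-17}\big(\kappa_v+O(U^{-2})\big)+O(1).$$
This is negative when $U$, and then $L$, is large. Rigidity would give Gibbs states converging to the point mass at $s^N$ as $\beta\to\infty$. By the DLR equations and (1), that would force $E\ge0$. ∎

## 4. An estimate uniform in $k$

Let $N=(k,\dots,k,k+1)$. Put
$$\pi(x)=(\lambda(x),x_d),\qquad u=e_d-e_1,\qquad v_j=(j+1)e_1-je_d .$$
Then $\pi(u)=(0,1)$ and $\pi(v_j)=(1,-j)$. The kernel of $\pi$ is generated by the vectors $e_i-e_1$, $1<i<d$. We call the first coordinate in $\mathbb Z^2$ the *layer*. Every $v$ satisfies
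$$v\in\lambda(v)v_k+(N\cdot v)u+\ker\pi. \tag{10}$$
Vectors of $N^\perp\setminus\ker\pi$ have length at least $|v_k|=2k+1$, so $n_N=2k+1$.

If $|x|\le2k+1$ and $\lambda(x)\ge1$, then $x_d\ge-k$, and hence $x\succ0$. Thus Lemma 6(c) gives (5) for all $m\le2k+1$. In particular, (P) holds for each fixed $k$. To make $U_0$ independent of $k$, we sum to all orders the interaction between steps of the interface in adjacent layers.

For a planar configuration $\theta$, put $F_\gamma(\theta)=f_\gamma(\theta\circ\pi)$. Define $\theta(l;a,b)$ as follows:

* it is $-$ below layer $l$ and $+$ above layer $l+1$;
* it is $+$ at $(l,z)$ exactly when $z\ge a$;
* it is $+$ at $(l+1,z)$ exactly when $z\ge b$.

For $x=(l,a)$ and $y=(l+1,b)$, let $\Delta_{xy}F_\gamma$ be the second difference in this background.

Let $a_{n,j}$ be the sum of $\Delta_{(0,0),(1,-j)}F_\gamma$ over loops of length $2n$ rooted in $\mathbb Ze_1+\mathbb Ze_d$. It does not depend on $k$. It vanishes unless $|v_j|\le n$, and $|a_{n,j}|\le C^nU^{1-2n}$.

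**Lemma 7.** With $J=\min(\lceil n/4\rceil,k)$,
$$E_n=\sum_{j\ge0}a_{n,j}D_{v_j}+O\big(C^nU^{1-2n}(\mathcal D_1+\mathcal D_2+D_{v_J})\big).$$

*Proof.* If $k<\lceil n/4\rceil$, then (10) gives $D_v\le Cn^2(\mathcal D_2+D_{v_k})$ for $|v|\le n$. By (4), both $E_n$ and the sum are within the error. So assume $J=\lceil n/4\rceil\le k$.

Call $\gamma$ *regular* if $s_x\le s_{x+v}$ for all $x$ within distance $Cn^2$ of its root and all $v\in\{u,v_J\}\cup\{\pm(e_i-e_1):1<i<d\}$. All loops are regular for $s^N$. For $s$, at most $C^n(\mathcal D_2+D_{v_J})$ loops of length $2n$ are irregular.

Let $\theta$ be the planar configuration read from $s$ on the plane through the root spanned by $e_1,e_d$. If $\gamma$ is regular, then $f_\gamma(s)=F_\gamma(\theta)$, and $\theta$ is nondecreasing along each layer of $\pi(\gamma)$.

Suppose $x,y\in\pi(\gamma)$ and $y-x=(m,z)$ with $m\ge2$. Then $|z|+|m-z|\le n$, so $z\ge-n/2\ge-mJ$. Regularity gives $\theta_x\le\theta_y$. Taking $l$ to be the lowest layer containing a $+$, if there is one, we see that $\theta$ agrees on $\pi(\gamma)$ with some $\theta(l;a,b)$.

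Let $\ell_\gamma$ now interpolate $F_\gamma$ for the lexicographic order on $\pi(\gamma)$. The function $F_\gamma-\ell_\gamma$ vanishes at $\theta(l;a,b)$ when $a$ is very large or $b$ is very negative. Telescoping in $a$ and $b$ gives
$$f_\gamma(s)=\ell_\gamma(\theta)+\sum_{x,y}\Delta_{xy}F_\gamma\,\mathbf 1[\theta_x>\theta_y],$$
where $x,y\in\pi(\gamma)$ and $y$ is one layer above $x$.

Use this formula for irregular loops too, at the cost of the stated error. Subtract its value at $s^N$ and sum over $\gamma$. The affine terms cancel, and by (2) the others give $\sum_{j\in\mathbb Z}a_{n,j}D_{v_j}$. Finally, $D_{v_j}\le\mathcal D_1+|j|\mathcal D_2$ for $j<0$. ∎

**Lemma 8.** There are $j_0\ge3$ and $U_1$, depending only on $d$, such that
$$A_j:=\sum_na_{n,j}\ge U^{-4j-1}\qquad\text{for } j\ge j_0,\ U\ge U_1 .$$

*Proof.* **Reduction to the plane.** Let $\tau=|\sum_{m<d}e^{ip_m}|$, with independent uniform phases $p_m$. A planar loop with $2m$ steps of type $\pm(1,0)$ has $\mathbb E\tau^{2m}$ closed lifts with a given root. So $A_j$ is the average over $\tau$ of the same second difference in a planar model. That model has hopping $\tau$ along $(1,0)$ and hopping $1$ along $(1,1)$.

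Let $x=(0,0)$ and $y=(1,-j)$. Let $\tilde G=(i\omega-h)^{-1}$ be the planar resolvent in the prescribed background, with $(\theta_x,\theta_y)=(-,+)$. Flipping either spin changes the potential at that site from $-U$ to $U$. The rank-two determinant formula gives
$$A_j=-\,\mathbb E\int\frac{d\omega}{2\pi}\log\big|1-\alpha_x\alpha_y\tilde G_{xy}^2\big|,\qquad \alpha_x=\frac{2U}{1-2U\tilde G_{xx}} . \tag{11}$$

Put $\xi=\omega/U$ and $\zeta=(i\xi-1)/(i\xi+1)$. The Neumann series in the hopping gives
$$\alpha_x,\alpha_y=2U\zeta^{-1}\big(1+O(U^{-2})\big),\qquad |\tilde G_{xy}|\le 2r^{-1}(2d/r)^{2j+1}.$$
The range $|\xi|>2d$ therefore contributes $O(U^{-4j-1})$ to (11). From now on $|\xi|\le2d$, and all estimates are uniform in $\xi$ and in $\tau>0$.

**The flat resolvent.** Let $G$ be the resolvent for the configuration that is $+$ exactly on the layers $l\ge1$. Take the Fourier transform along the layers, with momentum $p$. The result is a chain with hopping of modulus $|\tau+e^{ip}|$. It consists of two mirror-image half-chains, each with potentials $-U,U,-U,\dots$

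By Schur's formula, the resolvent of a half-chain at its end is $\mathcal C(w)/(i\omega+U)$, where $w=-|\tau+e^{ip}|^2/r^2$. Joining the two halves gives
$$G_{xy}=-\frac{\tau\hat{\mathcal Q}_j+\hat{\mathcal Q}_{j+1}}{U^2(1+i\xi)^2},\qquad \hat{\mathcal Q}_j=\int_0^{2\pi}\mathcal Q(w)\,e^{-ijp}\frac{dp}{2\pi},$$
with $\mathcal Q$ as in (8). In terms of $\sigma=\sqrt{1-4w}$,
$$\mathcal Q=\frac{2(1+i\xi)}{(1+\sigma)(1+i\xi\sigma)}=2(1+i\xi)-2(1+i\xi)^2\sigma+O(\sigma^2).$$

We apply Darboux's method. Let $\varrho>1$ solve $\tau(\varrho+\varrho^{-1})=r^2/4+1+\tau^2$. Then $\varrho^{-1}=4\tau r^{-2}(1+O(U^{-2}))$.

Move the contour to $e^{ip}=-\varrho e^{i\psi}$. Throughout the annulus $\operatorname{Re}(1-4w)\ge0$, with equality only at $\psi=0$ on the outer circle. Hence $|\arg\sigma|\le\pi/4$, and the denominators stay away from zero. On the outer circle,
$$\sigma^2=(1-e^{i\psi})(a-be^{-i\psi}),\qquad a=\frac{4\tau\varrho}{r^2}=1+O(U^{-2}),\qquad b=\frac{4\tau}{\varrho r^2}=O(U^{-4}).$$
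It follows that $\mathcal Q+2(1+i\xi)^2\sqrt{a-b}\,(1-e^{i\psi})^{1/2}$ is $C^1$, with second derivative $O(|\psi|^{-1/2})$. Its Fourier coefficients are therefore $O(j^{-2})$. The coefficients of $(1-e^{i\psi})^{1/2}$ are $-j^{-3/2}/(2\sqrt\pi)+O(j^{-5/2})$. Writing $m_j=U^{-1}\varrho^{-j}j^{-3/2}$, we obtain
$$UG_{xy}=(-1)^{j+1}m_j\Big(\frac{\tau}{\sqrt\pi}+O(j^{-1/2}+U^{-1})\Big). \tag{12}$$

**Restoring the steps.** The background for $\tilde G$ adds the potential $2U$ on
$$Y=\{(0,z):z>0\}\cup\{(1,z):z<-j\}.$$
Thus $\tilde G_{xy}-G_{xy}$ is the sum of $\alpha^mG_{xx_1}G_{x_1x_2}\cdots G_{x_my}$ over $m\ge1$ and over sites $x_i\in Y$ with consecutive sites distinct. Here $\alpha=2U/(1-2UG_{xx})=O(U)$.

The off-diagonal row sums of $|G|$ are $O(U^{-2})$. Every term contains a factor going from layer $0$ to layer $1$, with displacement $(1,-j')$ for some $j'\ge j$. By (12), that factor is $O(m_j/U)$. Sum the other factors starting from the two ends of the chain. This gives $U|\tilde G_{xy}-G_{xy}|\le Cm_j/U$, so (12) also holds for $\tilde G$.

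**Integration.** The integrand $-\log|\cdots|$ in (11) now equals
$$4m_j^2\Big(\frac{\tau^2}{\pi}\cos(4\arctan\xi)+O(j^{-1/2}+U^{-1})\Big).$$
Put $\chi=\tau/[(d-1)(1+\xi^2)]\le1$. For large $j$ and $U$, the integrand is at least $m_j^2$ where $\chi\ge0.95$, and at least $-Cm_j^2$ elsewhere. The set where $\chi\ge0.99$ has positive measure. Since $\varrho^{-1}=4(d-1)\chi U^{-2}(1+O(U^{-2}))$, we get
$$U^{4j+1}A_j\ge j^{-3}\big(4(d-1)\big)^{2j}\big(c\cdot0.98^{2j}-C\cdot0.96^{2j}\big)-C .$$
This exceeds $1$ for large $j$. ∎

**Proof of Theorem 1.** The finitely many $k<j_0$ have already been treated, so let $k\ge j_0$. Apply (5) for $n\le2j_0$ and Lemma 7 for $n>2j_0$. By Lemma 8, the main terms are at least
$$c\sum_{n\le2j_0}U^{1-2n}\mathcal D_n+\sum_{j\ge j_0}U^{-4j-1}D_{v_j}.$$

The remaining terms involving $\mathcal D_1$, $\mathcal D_2$, or $D_{v_j}$ with $j<j_0$ have total coefficient $O(U^{-1-4j_0})$. Half of the first sum absorbs them.

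An error involving $D_{v_j}$ with $j\ge j_0$ arises only when $n\ge4j-3$. Its total coefficient is at most $C^jU^{7-8j}$. Since $j\ge3$, this is at most $\frac12U^{-4j-1}$ once $U$ exceeds a constant depending only on $d$. Therefore
$$E\ge cU^{-3}\mathcal D_2+\tfrac12U^{-4k-1}D_{v_k}.$$
By (10), this implies (P) with $U_0$ independent of $k$. Proposition 4 finishes the proof. ∎

## 5. Positive temperature: proof of Proposition 4

We adapt Dobrushin's walls and groups of walls [D], and the decorated contours of [DMN]. In this section $C,c$ may depend on $N$, while $C_d$ depends only on $d$. Every additional lower bound on $U$ will involve only $C_d$. Put $\delta=c_NU^{1-2n_N}$, and assume that $\beta\delta$ is large. Then $\beta/U$ is also large.

Write sites as $(b,h)\in\mathbb Z^{d-1}\times\mathbb Z$ in the basis $t_1,\dots,t_d$. Distances are now sup-distances in these coordinates, and base points $b$ are neighbours when at distance $1$.

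The bond $\{x,x+e_i\}$ is *located* at $x$, and is *broken* if its two spins differ. Two bonds are *adjacent* if their locations are within $\rho=2\max_i\|e_i\|$. Each loop weight, being even, depends only on which bonds of the loop are broken.

Impose $s^N$ outside $\Lambda=B\times[-M,M]$, where $B$ is a cube and $M>\rho$. Call a bond *frozen* if both its ends are outside $\Lambda$.

A flat interface has broken bonds over every base point, and those over equal or neighbouring points are adjacent. Since $d-1\ge2$, the broken bonds of $s$ have exactly one infinite component $I$, the *interface*. It contains all frozen broken bonds.

Each finite component, called a *contour*, meets every plaquette in an even number of bonds. It is therefore the boundary of a finite set, and this set lies in $\Lambda$ because $\Lambda^c$ is connected. Flipping these sets leaves a configuration $s^I$ whose broken set is $I$.

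### Step 1. Summing out the contours

Loops of length two give each broken bond an energy $J_0=1/(2U)+O(\beta^{-1}U^{-2})\ge1/(3U)$. Longer loops through a given bond have total weight at most $C_dU^{-3}$. Erasing a contour $\Gamma$ thus lowers the energy by at least $|\Gamma|/(4U)$. Peierls' argument gives
$$\mathbb P(s_x\ne s_x^I)\le e^{-c\beta/U}. \tag{13}$$

Let $Z(I)=\sum e^{-\beta(H(s)-H(s^I))}$, summed over configurations with interface $I$. For $|\gamma|\ge4$ write
$$e^{-\beta(f^\beta_\gamma(s)-f^\beta_\gamma(s^I))}=1+u_\gamma .$$
Then $u_\gamma=0$ unless $\gamma$ uses a contour bond, and $|u_\gamma|\le\bar u_\gamma:=\exp(2\beta U^{1-|\gamma|})-1$.

Expand the product over $\gamma$, and link each selected loop to the contours whose bonds it uses. The connected pieces form a hard-core polymer gas. Two polymers are incompatible if they have adjacent contours, or if a loop of one uses a contour bond of the other. A polymer has weight zero if one of its contours is adjacent to $I$ or contains a frozen bond.

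The weight of a polymer $P$ is bounded by $\bar z(P)=\prod e^{-\beta J_0|\Gamma|}\prod\bar u_\gamma$, which depends on neither $I$ nor $\Lambda$. Let $|P|$ be the total size of its contours and loops.

Let $Y_m$ be the supremum, over bonds $e$, of $\sum\bar z(P)e^{3|P|}$, summed over polymers with at most $m$ contours, one of which contains $e$. Remove that contour and the loops using it. Each remaining polymer is attached at a bond of a removed loop. So if $Y_{m-1}\le1$, then
$$Y_m\le\sup_e\sum_{\Gamma\ni e}e^{(3-\beta J_0)|\Gamma|}\prod_{\gamma\text{ uses }\Gamma}\big(1+(2e^3)^{|\gamma|}\bar u_\gamma\big)
\le\sup_e\sum_{\Gamma\ni e}e^{(3-\beta J_0+C_d\beta U^{-3})|\Gamma|}\le e^{-c\beta/U}.$$
Here we used $1+K(e^t-1)\le e^{Kt}$ for $K\ge1$. By induction the bound holds for all $m$.

We use the cluster expansion theorem [KP, Ue] in this form. Suppose that $\sum_{P'\text{ incompatible with }P}|z(P')|e^{|P'|}\le|P|$ for every $P$. Then the cluster series for $\log Z$ converges absolutely, and the clusters containing $P$ have total absolute weight at most $|z(P)|e^{|P|}$.

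By translation invariance and the bound on $Y_m$, this applies to $z(P)=\bar z(P)e^{|P|}$. Grouping clusters by their set of sites $X$ gives, with $a=1/(3\rho)$,
$$\log Z(I)=\sum_X\Psi(X,I),\qquad\sum_{X\ni x}e^{a\operatorname{diam}X}\sup_I|\Psi(X,I)|\le1 .$$
The term $\Psi(X,I)$ depends only on the bonds of $I$ within $\rho$ of $X$. The same formula defines $\Psi(X,\varnothing)$.

### Step 2. The weight of an interface

Fix a large integer $n_1$, and put $R=2\rho n_1$. Call a loop *short* if $|\gamma|\le2n_1$. Let
$$H_{\rm sh}(I)=\sum_{\gamma\text{ short}}(f^\beta_\gamma-\ell_\gamma)(s^I),$$
where $\ell_\gamma$ interpolates $f^\beta_\gamma$ as in (3).

Put $\eta=U(C_d/U)^{2n_1}$. For $U\ge2C_d$ we have $\eta\le C4^{-n_1}\delta$. So $n_1$ can be chosen, independently of $U$, to make $R^d\eta/\delta$ as small as needed below. Then (P), (1), (3) and (4) give, for large $\beta\delta$,
$$H_{\rm sh}\ge\delta D/2. \tag{14}$$

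Combine the long loops with $\Psi$, and subtract their values at $I=\varnothing$. This gives
$$\mathbb P(I)\propto\exp\Big(-\beta H_{\rm sh}(I)+\sum_X\phi(X,I)\Big),\qquad \sum_{X\ni x}e^{a\operatorname{diam}X}\sup_I|\phi(X,I)|\le2+\beta\eta. \tag{15}$$
The sum in the exponent is taken relative to the flat interface. The term $\phi(X,I)$ depends only on the bonds of $I$ within $\rho$ of $X$, and vanishes if there are none.

Now let $M\to\infty$ with $B$ fixed. The bonds of $I$ over the $3\rho$-neighbourhood of $B$ form a connected set of size at most $C(|B|+D)$. Hence there are at most $C^{|B|+m}$ interfaces with $D=m$. By (14), (15) and dominated convergence, the law of $I$ converges. The limit has the form (15), with $\phi$ invariant under vertical translations. We work with this limit.

### Step 3. Walls

A column is a *step at height $m$* if it is $+$ exactly where $h\ge m$. Call $b$ *good* if all columns of $s^I$ within $R$ of $b$ are steps at one common height. A *wall* is a connected component of the set of bad base points.

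Let $e(b)$ count the pairs $(x,v)$ with $x$ over $b$, $v\in\{\pm t_1,\dots,\pm t_{d-1},t_d\}$ and $s^I_x>s^I_{x+v}$. Then $D\le\sum_be(b)\le2D$. The number of bonds of $I$ over $b$ is at most $C(1+\sum_{\|b'-b\|\le\rho}e(b'))$.

Every bad point is within $R$ of a point with $e>0$, and all points within $R-1$ of the latter are bad. So every wall $W$ satisfies $|W|\le CR^de(W)$, where $e(W)=\sum_{b\in W}e(b)$.

Let $O_0,O_1,\dots$ be the components of $W^c$, with $O_0$ infinite. We use the standard fact that, for a finite connected set $W$ in this neighbour graph, the points of $O_i$ neighbouring $W$ form a connected set [T]. These points are good, so they have a common height $m_i$.

To *erase* $W$, shift the configuration over each $O_i$ vertically by $m_0-m_i$, and put the step at height $m_0$ over $W$. This operation has three properties.

1. *It removes $W$ and only translates the other walls.* All columns within $R$ of $W$ become steps at $m_0$. If $b\in O_i$ and $b'\notin O_i$ are within $R$, then $b'$ is within $R$ of a point of $O_i$ neighbouring $W$, so its column was the step at $m_i$. The whole $R$-neighbourhood of $b$ is therefore shifted by $m_0-m_i$.

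2. *It preserves the boundary condition.* Suppose $b\notin B$ lies in $W$ or in a finite $O_i$. Follow a ray from $b$ that avoids $B$. It meets points neighbouring $W$ in $O_0$ and, in the second case, in $O_i$. The corresponding heights are thus zero, and the column over $b$ is unchanged.

3. *It produces a connected interface, and can be undone from few data.* The bonds over the points of $O_i$ within $\rho$ of $W$ form a connected flat collar. A path in $I$ can enter or leave the region over $O_i$ only through that collar. Hence the new interface is connected. For the same reason, the old bonds over $W$ together with the collars form a connected set, of size at most $CR^de(W)$. Given $W$ and the new interface, this set up to vertical translation determines $I$.

A short loop contributes to $H_{\rm sh}$ only if the bounding box of its projection contains no good point. That box then lies in one wall. So $H_{\rm sh}$ is a sum of wall energies, each invariant under vertical shifts. Erasing all other walls and applying (14) shows that the energy of $W$ is at least $\delta e(W)/4$.

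### Step 4. The Peierls estimate

Suppose $s^I$ differs from $s^N$ over $b_0$. Erasing all walls yields $s^N$, so some wall contains or surrounds $b_0$. Start with $S$ equal to this wall. While some $b\notin S$ has $e(b)\ge\operatorname{dist}(b,S)$, add the wall of $b$ to $S$. When the process stops, put $m=e(S)$, and erase all walls in $S$ to obtain $I'$.

Over each component of $S^c$, the interface $I'$ is a vertical translate of $I$. So the terms of (15) cancel between $I$ and $I'$, except those for which the projected bounding box of $X$ comes within $\rho$ of $S$. If such an $X$ is within $\rho$ of a bond over $b$, then $\operatorname{diam}X\ge\operatorname{dist}(b,S)-2\rho$. The uncancelled terms therefore total at most
$$C(2+\beta\eta)\sum_b\big(1+e(b)\big)e^{-a\operatorname{dist}(b,S)}\le CR^d(2+\beta\eta)\,m .$$
The last inequality uses $e(b)<\operatorname{dist}(b,S)$ outside $S$. By the choice of $n_1$, and for large $\beta\delta$, we obtain
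$$\mathbb P(I)\le e^{-\beta\delta m/8}\,\mathbb P(I').$$

Join each added wall to the preceding ones by a shortest segment. These segments have total length at most $m$. So $S$ lies in a connected set of at most $CR^dm$ points, within distance $CR^dm$ of $b_0$. By property 3 and the usual count of connected sets, at most $C_R^m$ interfaces $I$ give the same pair $(I',m)$. Therefore
$$\mathbb P(s^I\ne s^N\text{ over }b_0)\le\sum_{m\ge1}C_R^me^{-\beta\delta m/8}\le e^{-c\beta\delta},$$
uniformly in $B$.

Combine this with (13), and take subsequential limits as $M\to\infty$ and then $B\uparrow\mathbb Z^{d-1}$. The interaction is absolutely summable, so the limit is a Gibbs state. It satisfies the required bound. ∎
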